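\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ee}{\varepsilon}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\Sch}{\mathcal{S}}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of the $\xi$-weak Grothendieck compactness principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beanland and Causey showed that a Banach space is $\xi$-Schur exactly when each of its $\xi$-weakly compact subsets is covered by the closed, convex hull of some weakly null sequence. We give a short, direct proof, valid for all $0\leqslant \xi\leqslant\omega_1$ and for real or complex scalars. It rests on one Ramsey lemma, in which no ordinal appears, and one gliding hump construction of functionals. It does not use convex unconditionality, Cantor--Bendixson indices, operator ideals or basic sequences.
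\end{abstract}

\maketitle

\section{Introduction}

Grothendieck \cite[p.~112]{G} gave the following description of compactness in Banach spaces.

\begin{theorem}\label{Groth}
If $K$ is a norm compact subset of a Banach space $X$, then $K\subset\overline{\co}(y_n:n\in\nn)$ for some norm null sequence $(y_n)_{n=1}^\infty$ in $X$.
\end{theorem}

Dowling, Freeman, Lennard, Odell, Randrianantoanina and Turett \cite{DFLORT} used basic sequences to show that the analogue for the weak topology holds only in Schur spaces. Johnson, Lillemets and Oja \cite{JLO} later derived this from an identity between operator ideals.

Between norm convergence ($\xi=0$) and weak convergence ($\xi=\omega_1$) lies the scale of $\xi$-weak convergence, which goes back to \cite{AMT}. Beanland and Causey \cite{BC} extended the two results above to the whole scale. The purpose of this note is to give a simpler proof of their theorem, which we state in its strong form \cite[Theorem 1.3 and Remark 1.4]{BC}.

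\begin{theorem}\label{main}
For a Banach space $X$ and an ordinal $0\leqslant\xi\leqslant\omega_1$, these conditions are equivalent.
\begin{enumerate}[(i)]
\item $X$ is $\xi$-Schur.
\item For each $\xi$-weakly compact $K\subset X$, there is a norm null $(y_n)_{n=1}^\infty$ with $K\subset\overline{\co}(y_n:n\in\nn)$.
\item The same holds with $(y_n)_{n=1}^\infty$ only required to be $\xi$-weakly null.
\item The same holds with $(y_n)_{n=1}^\infty$ only required to be weakly null.
\end{enumerate}
\end{theorem}

Given Theorem \ref{Groth}, all of the work is in (iv)$\Rightarrow$(i). The proof in \cite{BC} has two steps, and each refers the reader to proofs in another paper. We keep this outline and give a direct argument for each step.

The first step finds, in any $\xi$-weakly null sequence, a subsequence whose closed, convex hull $D$ is $\xi$-weakly compact. In \cite{BC} this is extracted from the proofs of two results of Causey and Navoyan \cite[Corollaries 3.11 and 3.13]{CN}. That paper works with regular families, their Cantor--Bendixson indices and Gasparis's dichotomy, and it is tied to $\ell_1^\xi$-spreading models by the convex unconditionality theorem of \cite{AMT} and a complex version of it. We replace this theory by Lemma \ref{shift}. It says that, on a suitable subsequence, a periodic pattern of signs attained by a functional can be moved to the right into any interlacing position. The reason is that there is no infinite decreasing sequence of positive integers.

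The second step shows that the set $\bigcup_m (mD\cap m^{-1}B_X)$, introduced in \cite{DFLORT}, violates (iv). For this, \cite{BC} follows the proof of \cite[Theorem 1]{DFLORT}. The same step is quoted in \cite[Lemma 3.4]{BLM}, where it is described as one of the most difficult parts of that proof. We obtain it from the Hahn--Banach theorem by a gliding hump like the one in the usual proof of Schur's theorem. In particular, the case $\xi=\omega_1$ is proved here and not assumed.

Several of the devices we use have a history. The descent in Lemma \ref{shift} is the standard proof that $\nn$ is better-quasi-ordered in the sense of Nash-Williams (see \cite{P}), and interlacing sets appear in Banach space theory as the plegma families of \cite{AKT}. Reading arbitrary signs off an alternating pattern is an idea from Farahat's proof \cite{F} of Rosenthal's $\ell_1$ theorem. The reduction to blocks in Proposition \ref{convex}, with one index selected from each block, was used for uniformly weakly convergent sequences in \cite[Proposition 3.2]{LRT}.

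Section 2 fixes the terminology and recalls two standard combinatorial facts with their proofs. Section 3 contains the first step, and Section 4 contains the second step and the proof of Theorem \ref{main}. Apart from Theorem \ref{Groth}, we quote only the theorems of Hahn--Banach, Banach--Alaoglu and Mazur.

\section{Definitions}

Scalars may be real or complex, and $B_X$ is the closed unit ball of $X$. For $M\subset\nn$, we write $[M]$ for the collection of infinite subsets of $M$. For $E,F\subset\nn$, the notation $E<F$ means that each member of $E$ is smaller than each member of $F$. A \emph{$q$-set} is a subset of $\nn$ with $q$ elements.

The Schreier families $\Sch_\xi$, $\xi<\omega_1$, are defined by recursion, and each contains $\varnothing$. The non-empty members of $\Sch_0$ are the singletons. A non-empty set $E$ belongs to $\Sch_{\xi+1}$ if it is the union of sets $E_1<\dots<E_n$ in $\Sch_\xi$ with $n\leqslant\min E$. For a limit ordinal $\xi$, one fixes $\xi_1<\xi_2<\dots$ with supremum $\xi$, and $E$ belongs to $\Sch_\xi$ if $E\in\Sch_{\xi_n}$ for some $n\leqslant\min E$. By induction, each $\Sch_\xi$ contains the singletons and is \emph{spreading}: the image of a member under a strictly increasing map $\nn\to\nn$ is again a member.

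Let $0<\xi<\omega_1$. A bounded sequence $(x_n)_{n=1}^\infty$ is an \emph{$\ell_1^\xi$-spreading model}, with constant $c>0$, if
\[
\Bigl\|\sum_{n\in E}a_nx_n\Bigr\|\geqslant c\sum_{n\in E}|a_n|
\]
for all $E\in\Sch_\xi$ and all scalars $(a_n)_{n\in E}$. Since $\Sch_\xi$ is spreading, this property passes to subsequences. A sequence is \emph{$\xi$-weakly null} if it is weakly null and none of its subsequences is an $\ell_1^\xi$-spreading model. At the endpoints, \emph{$0$-weakly null} means norm null and \emph{$\omega_1$-weakly null} means weakly null. For every $\xi$, norm null sequences are $\xi$-weakly null, and subsequences and scalar multiples of $\xi$-weakly null sequences are $\xi$-weakly null.

\begin{definition}
Let $0\leqslant\xi\leqslant\omega_1$. A set $K\subset X$ is \emph{$\xi$-weakly compact} if from any sequence in $K$ one can extract a subsequence $(z_k)_{k=1}^\infty$ such that $(z_k-z)_{k=1}^\infty$ is $\xi$-weakly null for some $z\in K$. The space $X$ is \emph{$\xi$-Schur} if all of its $\xi$-weakly null sequences are norm null.
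\end{definition}

We need just one more property of the Schreier families.

\begin{lemma}\label{dilate}
If $0<\xi<\omega_1$, $q\in\nn$ and $E\in\Sch_\xi$, then $E^{(q)}=\{qi+r: i\in E,\ 1\leqslant r\leqslant q\}$ lies in $\Sch_\xi$.
\end{lemma}

\begin{proof}
Assume $E\neq\varnothing$. For $\xi=1$ we have $|E^{(q)}|=q|E|\leqslant q\min E<\min E^{(q)}$. The map $E\mapsto E^{(q)}$ preserves unions and the relation $<$, and it increases minima, so the successor and limit steps of the induction follow from the definitions. (If $\xi_1=0$ in the limit step and $E\in\Sch_{\xi_1}$, use that $E\in\Sch_{\xi_2}$ and $2\leqslant\min E^{(q)}$.)
\end{proof}

A function $\chi$ on $[\nn]$ is \emph{locally constant} if each $L\in[\nn]$ has a finite initial segment $E$ such that $\chi$ is constant on the infinite sets which begin with $E$. The next result is due to Nash-Williams \cite{NW}.

\begin{theorem}\label{NW}
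If $\chi:[\nn]\to\{0,1\}$ is locally constant and $M\in[\nn]$, then $\chi$ is constant on $[N]$ for some $N\in[M]$.
\end{theorem}

\begin{proof}
Call a finite set $E$ \emph{good} if every infinite $M_0>E$ has an infinite subset $N$ such that $\chi(E\cup L)$ does not depend on $L\in[N]$. Suppose $E\cup\{n\}$ is good whenever $E<\{n\}$. Given $M_0>E$, recursively let $n_k=\min M_{k-1}$ and choose $M_k\in[M_{k-1}\setminus\{n_k\}]$ such that $\chi(E\cup\{n_k\}\cup L)$ has a single value $j_k$ for $L\in[M_k]$. For some $j$, the set $N=\{n_k:j_k=j\}$ is infinite, and it shows that $E$ is good. So if $\varnothing$ were not good, we could build an infinite set with no good initial segment, contrary to local constancy.
\end{proof}

\section{Convexity}

Let $(x_n)_{n=1}^\infty$ be a weakly null sequence in $X$. Fix $\ee>0$ and unimodular scalars $\theta_1,\dots,\theta_q$. We say $f\in B_{X^*}$ \emph{fits} the $q$-set $\{n_1<\dots<n_q\}$ if
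\[
\re\, \theta_r f(x_{n_r})\geqslant 2\ee\qquad\text{for } r=1,\dots,q.
\]
For real scalars we will only need $(\theta_1,\theta_2)=(1,-1)$.

\begin{lemma}\label{shift}
Every $M\in[\nn]$ has an infinite subset $N$ with the following property. If
\[
A_1<B_1<A_2<B_2<\dots<A_t<B_t
\]
are $q$-sets contained in $N$ and some $f\in B_{X^*}$ fits every $A_i$, then some $g\in B_{X^*}$ fits every $B_i$.
\end{lemma}

\begin{proof}
Cut each $L\in[\nn]$ into $q$-sets $L_1<L_2<\dots$, and put $L'=L\setminus L_1$. Let $h(L)$ be the least $t\in\nn$ such that no member of $B_{X^*}$ fits all of $L_1,L_3,\dots,L_{2t-1}$. Such a $t$ exists, since otherwise weak$^*$ compactness would give one functional fitting every $L_{2i-1}$, contradicting weak nullity. The function $h$ is locally constant, and so is $L\mapsto h(L')$.

By Theorem \ref{NW}, there is $N\in[M]$ such that the inequality $h(L)\leqslant h(L')$ holds either for all $L\in[N]$ or for none. The second case would give $h(N)>h(N')>h(N'')>\dots$, so the first case holds. Now take $A_i$ and $B_i$ as in the statement, and choose $L\in[N]$ beginning with $A_1,B_1,\dots,A_t,B_t$. Then $t<h(L)\leqslant h(L')$, so some member of $B_{X^*}$ fits all of $B_1,\dots,B_t$.
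\end{proof}

The lemma lets us transfer a lower $\ell_1$ estimate from convex blocks to single terms lying in the gaps between the blocks. The sign attained at such a term is controlled by sliding a $q$-set over it.

\begin{proposition}\label{convex}
Let $0<\xi\leqslant\omega_1$ and let $(x_n)_{n=1}^\infty\subset B_X$ be $\xi$-weakly null. After $(x_n)_{n=1}^\infty$ is replaced by a suitable subsequence, the set
\[
D=\Bigl\{\sum_{n=1}^\infty a_nx_n: a_n\geqslant0,\ \sum_{n=1}^\infty a_n\leqslant 1\Bigr\}
\]
is $\xi$-weakly compact.
\end{proposition}

\begin{proof}
For each $\ee=1/l$, $l\in\nn$, fix a finite $\ee$-net $\theta_1,\dots,\theta_q$ in the set of unimodular scalars. Apply Lemma \ref{shift} to these data for $l=1,2,\dots$ in turn, obtaining nested infinite sets, and pass to a diagonal subsequence. After relabeling, the conclusion of the lemma for $\ee=1/l$ holds with $N=\{l,l+1,\dots\}$.

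Let $z_k=\sum_n a_{kn}x_n$, $k\in\nn$, be a sequence in $D$. Passing to a subsequence, assume that $a_n=\lim_k a_{kn}$ exists for each $n$. Then $z=\sum_n a_nx_n\in D$. Passing to a further subsequence, we find non-empty, finite intervals $I_1<I_2<\dots$ with $\min I_{k+1}-\max I_k\to\infty$ such that
\[
u_k=\sum_{n\in I_k}a_{kn}x_n\qquad\text{satisfies}\qquad \|z_k-z-u_k\|<3/k.
\]
Indeed, at stage $k$ choose $p$, at least $k$ beyond the previous interval, with $\sum_{n\geqslant p}a_n<1/k$. Next choose a later term of the sequence, to be called $z_k$, with $\sum_{n<p}|a_{kn}-a_n|<1/k$. Finally choose $p'\geqslant p$ with $\sum_{n>p'}a_{kn}<1/k$, and let $I_k=[p,p']$.

For each $f\in X^*$ we have $|f(u_k)|\leqslant\max_{n\in I_k}|f(x_n)|\to0$. Hence $(z_k-z)_{k=1}^\infty$ is weakly null, which settles the case $\xi=\omega_1$.

Let $\xi<\omega_1$, and suppose that some subsequence of $(z_k-z)_{k=1}^\infty$ is an $\ell_1^\xi$-spreading model. We may take its constant to be $3\ee$, where $\ee=1/l$ for some $l$. Let $\theta_1,\dots,\theta_q$ be the corresponding net. Passing to a tail of that subsequence and relabeling, we may assume that $(u_k)_{k=1}^\infty$ is an $\ell_1^\xi$-spreading model with constant $2\ee$, that $\min I_1\geqslant l$, and that $\min I_{k+1}\geqslant\max I_k+2q$ for all $k$. Put
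\[
m_i=q+\max I_{qi+q}\qquad(i\in\nn).
\]
We will show that $(x_{m_i})_{i=1}^\infty$ is an $\ell_1^\xi$-spreading model. This contradicts the hypothesis, and so completes the proof.

Fix a non-empty $E\in\Sch_\xi$ and scalars $(c_i)_{i\in E}$. By Lemma \ref{dilate}, the vectors $u_k$, $k\in E^{(q)}$, satisfy the lower $\ell_1$ estimate with constant $2\ee$. The Hahn--Banach theorem therefore gives $f\in B_{X^*}$ with
\[
\theta_r f(u_{qi+r})=2\ee\qquad(i\in E,\ 1\leqslant r\leqslant q).
\]
The coefficients of $u_{qi+r}$ are non-negative with sum at most $1$, so some $n_{i,r}\in I_{qi+r}$ satisfies $\re\,\theta_rf(x_{n_{i,r}})\geqslant2\ee$. Thus $f$ fits $A_i=\{n_{i,1}<\dots<n_{i,q}\}$ for each $i\in E$.

For $i\in E$, choose $r_i$ with $\bigl|c_i-|c_i|\theta_{r_i}\bigr|\leqslant\ee|c_i|$, and let $B_i$ be the set of $q$ consecutive integers in which $m_i$ occupies position $r_i$. Since $B_i\subset(m_i-q,m_i+q)$, we have $I_{qi+q}<B_i<I_{qi+q+1}$. Hence $A_i<B_i$ for $i\in E$, and $B_i<A_j$ for $i<j$ in $E$. By Lemma \ref{shift}, some $g\in B_{X^*}$ fits every $B_i$, $i\in E$. In particular $\re\,\theta_{r_i}g(x_{m_i})\geqslant2\ee$. Since $|g(x_{m_i})|\leqslant1$, it follows that
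\[
\Bigl\|\sum_{i\in E}c_ix_{m_i}\Bigr\|
\geqslant\sum_{i\in E}\re\, c_ig(x_{m_i})
\geqslant\sum_{i\in E}|c_i|\bigl(\re\,\theta_{r_i}g(x_{m_i})-\ee\bigr)
\geqslant\ee\sum_{i\in E}|c_i|.\qedhere
\]
\end{proof}

\begin{rem}
The subsequence was chosen without reference to $\xi$, so it serves at once for every $\xi>0$ for which the original sequence is $\xi$-weakly null. The passage to a subsequence cannot be omitted: see \cite{LRT} for $\xi=1$ and \cite[Section 4]{BC} for $0<\xi<\omega$.
\end{rem}

\section{Separation}

We now construct functionals which separate large multiples of convex combinations of one weakly null sequence from the closed, convex hull of another.

\begin{proposition}\label{separate}
Let $(x_n)_{n=1}^\infty$ and $(y_n)_{n=1}^\infty$ be weakly null sequences in $X$ with $\inf_n\|x_n\|>0$. There are $n_1<n_2<\dots$ and $C>0$ such that $\lambda z\notin\overline{\co}(y_n:n\in\nn)$ whenever $\lambda>C$ and $z\in\co(x_{n_k}:k\in\nn)$.
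\end{proposition}

\begin{proof}
Let $3\delta=\inf_n\|x_n\|$ and $b=\sup_n\|y_n\|$. If $F$ is a finite dimensional subspace of $X$, then $\dist(x_n,F)>\delta$ for all large $n$. Otherwise, along a subsequence, there would be $v_n\in F$ with $\|v_n-x_n\|\leqslant\delta$ and $v_n\to v$ in norm. Then $\|v\|\geqslant2\delta$, while $\|v\|\leqslant\delta$ because $v_n-x_n\to v$ weakly.

We choose integers $0=p_0<n_1\leqslant p_1<n_2\leqslant p_2<\dots$ and functionals $g_k$ with $\|g_k\|\leqslant1/\delta$, $g_k(x_{n_k})=1$, and
\[
|g_k(x_j)|,\ |g_k(y_j)|\leqslant2^{-k-1}\qquad\text{for all } j\notin(p_{k-1},p_k].
\]
Given $p_{k-1}$, let $F$ be the span of $\{x_j,y_j:j\leqslant p_{k-1}\}$ and take $n_k>p_{k-1}$ with $\dist(x_{n_k},F)>\delta$. The Hahn--Banach theorem gives $g_k$, of norm at most $1/\delta$, which vanishes on $F$ and equals $1$ at $x_{n_k}$. Weak nullity of the two sequences then gives $p_k$.

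Let $z\in\co(x_{n_1},\dots,x_{n_t})$ and put $f=g_1+\dots+g_t$. The intervals $(p_{k-1},p_k]$ are disjoint, so
\[
\re f(x_{n_k})\geqslant\frac12\quad(k\leqslant t)\qquad\text{and}\qquad|f(y_j)|\leqslant\frac b\delta+\frac12\quad(j\in\nn).
\]
If $\lambda>0$ and $\lambda z\in\overline{\co}(y_n:n\in\nn)$, then $\lambda/2\leqslant\re f(\lambda z)\leqslant b/\delta+1/2$. Thus $C=1+2b/\delta$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In a $\xi$-Schur space, $\xi$-weakly compact sets are norm compact, so Theorem \ref{Groth} gives (i)$\Rightarrow$(ii). The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are immediate.

Suppose (i) fails. Then $\xi>0$, and there is a $\xi$-weakly null sequence $(x_n)_{n=1}^\infty\subset B_X$ with $\inf_n\|x_n\|>0$. Passing to a subsequence, we may assume that the set $D$ of Proposition \ref{convex} is $\xi$-weakly compact. As in \cite{DFLORT} and \cite{BC}, let
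\[
K=\bigcup_{m=1}^\infty K_m,\qquad\text{where}\qquad K_m=mD\cap m^{-1}B_X.
\]
Balls are weakly closed, so each $K_m$ is $\xi$-weakly compact. A sequence in $K$ either has infinitely many terms in a single $K_m$ or converges in norm to $0\in K$. Hence $K$ is $\xi$-weakly compact.

Let $(y_n)_{n=1}^\infty$ be any weakly null sequence in $X$. Take $(n_k)_{k=1}^\infty$ and $C$ from Proposition \ref{separate}, and fix an integer $m>C$. By Mazur's theorem, there is $z\in\co(x_{n_k}:k\in\nn)$ with $\|z\|\leqslant m^{-2}$. Then $mz\in K_m\subset K$, but $mz\notin\overline{\co}(y_n:n\in\nn)$. Therefore (iv) fails.
\end{proof}

\end{document}
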